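\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\av#1{\langle #1\rangle}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\qed{\hfill$\square$}

\begin{document}

\title{Exact scaling of spontaneous chiral symmetry breaking in random two-band models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider non-interacting particles with two bands in a Gaussian random potential of
variance $g$. The order parameter of their non-Abelian chiral symmetry is the average density
of states. For spectral nodes with dispersion $\sum_i|q_i|^{n_i}$ and $D=\sum_i1/n_i<2$ we prove
that it is bounded above and below by constant multiples of $g^{(D-1)/(2-D)}$ at weak disorder,
once the displacement of the nodes has been compensated. The bounds hold on the infinite lattice
and for vanishing broadening. Thus the self-consistent Born approximation gives the exact order
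parameter up to a bounded factor. Examples are merging Dirac nodes on the honeycomb lattice,
quadratic nodes and chiral multilayers.
\end{abstract}

\maketitle

\section{Introduction}

Two-band systems can be prepared with many kinds of spectral nodes. Dirac nodes have been moved
and merged in optical lattices \cite{tarruell}, the resulting semi-Dirac spectrum has been
pursued in a number of materials \cite{uchoa}, and multilayer graphene provides nodes of higher
order \cite{min}. A random potential breaks the chiral symmetry of such systems.
Ziegler showed that a non-Abelian chiral symmetry survives in an associated four-body
Hamiltonian, and he analyzed its spontaneous breaking within the self-consistent Born
approximation (SCBA) \cite{ziegler}. At a node, however, this approximation has no small
parameter. The diagrams which it omits are as large as those which it keeps, and for linear nodes
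in two dimensions they are known to change the result \cite{ntw,aleiner}.

Later work on disordered nodes is reviewed in Ref.~\cite{review}. Semi-Dirac and multi-Weyl nodes
have been treated with the SCBA and the perturbative renormalization group
\cite{carpentier,sriluckshmy,wang}, neither of which controls the strong-coupling region at the
node. Rigorous results are of two types. Wegner's bounds \cite{wegner} (see also
Ref.~\cite{hislop}) hold for vanishing broadening, but for Gaussian disorder they leave open the
whole range from $e^{-C/g}$ to $g^{-1/2}$; the upper bound has been improved inside Lifshitz tails
\cite{cgk}. Weak-coupling methods justify the SCBA inside the band of the Anderson model, for a
broadening which is a power of $g$ \cite{bdh}, and they construct continuum operators with
subcritical noise \cite{ferdinand}. We are not aware of a proof of the power law for the order
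parameter at a node, in either direction.

The purpose of this work is to prove matching upper and lower bounds for a general class of
nodes. In two dimensions it contains every dispersion $|q_1|^{n_1}+|q_2|^{n_2}$ except the linear
one. We first control the Green's function down to a broadening that is a fixed multiple of the
scattering rate. Then we remove the broadening by integrating exactly over a single
long-wavelength mode of the potential.

\section{Model}

Let $H_0$ be a translation-invariant Hamiltonian with finite-range hopping on a $d$-dimensional
Bravais lattice with two states per site. We identify such operators with their Fourier
transforms and write
\[
H_0=h(k)=h_1\sigma_1+h_2\sigma_2+h_3\sigma_3\ ,\qquad \lambda=(h_1^2+h_2^2+h_3^2)^{1/2}\ .
\]
$H_0$ is chiral if $h_3=0$. We assume that $\lambda$ has finitely many zeros $K_a$, at least one, and
that near each of them
\beq
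\lambda(K_a+q)\asymp\sum_{i=1}^d|q_i|^{n_i}\ ,\qquad D\equiv\sum_{i=1}^d\frac1{n_i}<2\ .
\label{node}
\eeq
The positive integers $n_i$ and the Cartesian axes are the same for all nodes. Here
$x\lesssim y$ means $x\le Cy$, where $C$ depends only on $H_0$ unless stated otherwise, and
$x\asymp y$ means $x\lesssim y\lesssim x$. Furthermore, $|\cdot|$ is the Frobenius norm of a $2\times2$ matrix,
$\re O=(O+O^\dagger)/2$, $\im O=(O-O^\dagger)/2i$, and $\int_k$ is the normalized integral over the
Brillouin zone.

The region $\lambda\le E$ has volume $\asymp E^D$ for $E\le1$. Hence
\beq
\int_k(\lambda+\eta)^{-\kappa}\asymp\eta^{D-\kappa}\qquad(\kappa>D,\ \ 0<\eta\le1)\ .
\label{int}
\eeq
For a multi-index $\alpha$ we put $|\alpha|=\sum_i\alpha_i$ and $[\alpha]=\sum_i\alpha_i/n_i$. By (\ref{node}) the
Taylor series of $h$ at a node contains no monomial with $[\alpha]<1$. With
$G^0_\eta=(h-i\eta)^{-1}$ this gives, for each fixed $\beta$,
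\beq
|\partial^\beta h|\lesssim(\lambda+\eta)^{1-[\beta]}\ ,\qquad
|\partial^\beta G^0_\eta|\lesssim(\lambda+\eta)^{-1-[\beta]}\ .
\label{der}
\eeq

The random Hamiltonian is
\[
H=H_0+H_c+V\ ,\qquad V_{rr'}=V_r\sigma_0\delta_{rr'}\ ,
\]
where the $V_r$ are independent Gaussian variables with mean zero and variance $g$. Their average
is denoted by $\av{\dots}$. Disorder can displace or split a node \cite{carpentier,sriluckshmy},
and the small non-random counterterm $H_c$ compensates this effect. To define it, let $n=\max_i n_i$ and
${\cal R}=\{\alpha:[\alpha]\le D-1\}$. For $\alpha\in{\cal R}$ we fix real trigonometric polynomials with
$p_{a\alpha}(K_b+q)=\delta_{ab}q^\alpha+O(|q|^n)$. They exist by Hermite interpolation, and as in
(\ref{der}) they obey
\beq
|\partial^\beta p_{a\alpha}|\lesssim(\lambda+\eta)^{[\alpha]-[\beta]}\ .
\label{pder}
\eeq
A counterterm is a sum $\sum_{a,\alpha\in{\cal R}}Q_{a\alpha}p_{a\alpha}$ with Hermitean $2\times2$ matrices
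$Q_{a\alpha}$. For $D<1$ the set ${\cal R}$ is empty and $H_c=0$.

\subsection{Special Hamiltonians}
\label{sect:special}

We write $f=h_1-ih_2$ and $b_\pm=(\pm\sqrt3/2,3/2)$. The first three examples are chiral and
two-dimensional.

(a) The honeycomb lattice with hopping amplitudes $(1,1,t)$ has
$f=t+e^{ik\cdot b_+}+e^{ik\cdot b_-}$. Its Dirac nodes merge for $t=2$ at $K=(0,2\pi/3)$
\cite{montambaux}. There $f=2-2\cos(\sqrt3q_1/2)e^{3iq_2/2}$, such that $(n_1,n_2)=(2,1)$ and $D=3/2$.

(b) On the square lattice $f=\cos k_1-\cos k_2+i\sin k_1\sin k_2$ has quadratic nodes at $(0,0)$
and $(\pi,\pi)$, with $D=1$.

(c) The two-band model of a chiral stack of $n\ge3$ layers is
$f=(1+e^{ik\cdot b_+}+e^{ik\cdot b_-})^n$, with $D=2/n$.

(d) On the cubic lattice $f=(\sin k_1+i\sin k_2)^3$ and $h_3=\cos k_3+(2-\cos k_1-\cos k_2)^2$
give two triple-Weyl nodes, with $D=5/3$.

\section{Few-body approach}

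We recall the symmetry of Ref.~\cite{ziegler} in order to identify its order parameter. Suppose that
$H_0+H_c$ anticommutes with $U=\sigma_3$, and let $H_\pm=H_0+H_c\pm(V-\mu)$. The four-body
Hamiltonian is ${\hat H}={\rm diag}(H_+,H_-,H_-,H_+)$. The generator ${\hat U}$ has the blocks
$\varphi_1U$, $\varphi_2U$, $\varphi_1'U$, $\varphi_2'U$ at the positions $13$, $24$, $31$, $42$, with Grassmann
parameters $\varphi_j,\varphi_j'$. From $UH_\pm U=-H_\mp$ we get $[{\hat H},{\hat U}]_+=0$, and therefore
$e^{\hat U}{\hat H}e^{\hat U}={\hat H}$.

The symmetry is spontaneously broken if the local average of
$[({\hat H}+i\epsilon)^{-1},{\hat U}]_+$ survives the limit $\epsilon\to0$. The blocks of this
anticommutator are Grassmann parameters times
\[
(H_\pm+i\epsilon)^{-1}U+U(H_\mp+i\epsilon)^{-1}=2i\,[\im(H_\pm+i\epsilon)^{-1}]\,U\ .
\]
The imaginary parts have a definite sign, and $U$ maps one to the other. Consequently, with
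$G(z)=(H-z)^{-1}$, the order parameter is
\beq
\rho(\mu,\epsilon)=\frac1\pi\av{{\rm tr}\im G_{00}(\mu+i\epsilon)}
=\frac\epsilon\pi\sum_r\av{|G_{0r}(\mu+i\epsilon)|^2}\ .
\label{rho}
\eeq
This is the average density of states, as in the conventional sigma model \cite{mckane}.
We use (\ref{rho}) also when $H_0$ is not chiral.

\section{Spontaneous symmetry breaking}

At $\mu=0$ the SCBA determines the scattering rate $\eta>0$ from \cite{ziegler}
\[
\eta=g\int_k\frac{\eta+\epsilon}{\lambda^2+(\eta+\epsilon)^2}\ ,
\]
and it approximates $\pi g\rho/2$ by $\eta$. For small $g$ and $\epsilon\le1$, Eq.~(\ref{int}) gives
\[
\eta\asymp g(\eta_0+\epsilon)^{D-1}\ ,\qquad \eta_0\equiv g^{1/(2-D)}\ .
\]
Our result is that the exact order parameter obeys the same law.

\medskip\noindent{\bf Theorem.} {\it Assume (\ref{node}). There is $g_0>0$, and for each $0<g\le g_0$
a counterterm with coefficients of size $O(g\log(1/g))$, such that for every $A>0$
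\beq
C_A^{-1}(\eta_0+\epsilon)^{D-1}\le\rho(\mu,\epsilon)\le C_A(\eta_0+\epsilon)^{D-1}
\qquad\mbox{for all}\quad 0<\epsilon\le1,\ \ |\mu|\le A(\eta_0+\epsilon)\ .
\label{main}
\eeq
The constant $C_A$ depends only on $A$ and $H_0$. The counterterm vanishes for $D<1$, and it is chiral
if $H_0$ is chiral. For $D>1$ its value at each node is $g\int_kh/\lambda^2+o(g)$.}

\medskip
In particular, both the upper and the lower limit of $\rho$ for $\epsilon\to0$ are of order
$g^{(D-1)/(2-D)}$ at every $|\mu|\le A\eta_0$. The proof occupies the next two subsections, with three
estimates deferred to the Appendices.

\subsection{Green's function above the scattering scale}
\label{sect:flow}

We estimate the fluctuations of the Green's function by Gaussian concentration, as in
Ref.~\cite{bdh}, and its average by a flow equation with subtractions, in the spirit of
Refs.~\cite{polchinski,duch}. A similar division into variance and mean is used for singular
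stochastic equations \cite{linares}.

For $0<\eta\le1$ we introduce the weight
\[
w_\eta(r)=(1+|r|_\eta)^m\ ,\qquad |r|_\eta=\sum_i\eta^{1/n_i}|r_i|\ ,\qquad m=d+3n\ .
\]
It satisfies $w_\eta(r+r')\le w_\eta(r)w_\eta(r')$, and $\sum_r(1+|r|_\eta)^{-\kappa}\asymp\eta^{-D}$ for $\kappa>d$. For a
random operator $O$ which is covariant under translations we put
\[
N_r(O)^2=\sum_{r'}w_\eta(r-r')^2\left(|O_{rr'}|^2+|O_{r'r}|^2\right)\ ,\qquad
\|O\|_{\eta,p}=\av{N_0(O)^p}^{1/p}\ .
\]
If $O$ is not random we omit $p$. In that case Plancherel's theorem gives
\beq
\|O\|_\eta\asymp\sum_{|\beta|\le m}\eta^{[\beta]}\|\partial^\beta O\|_{L^2}\ .
\label{planch}
\eeq
Thus $\|G^0_\eta\|_\eta\asymp\eta^{D/2-1}$ by (\ref{int}) and (\ref{der}). With $G_\eta=G(i\eta)$, the deviation from the
clean system and the dimensionless coupling are
\[
\Delta_\eta=G_\eta-G^0_\eta\ ,\qquad X_p(\eta)=\eta^{1-D/2}\|\Delta_\eta\|_{\eta,p}\ ,\qquad
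\theta(\eta)=(g\eta^{D-2})^{1/2}\ .
\]
The flow will stop at $\eta_*=M\eta_0$, where the coupling is $\theta_*=M^{D/2-1}$.

\medskip\noindent{\bf Proposition.} {\it There is a constant $B$ with the following property. For all
sufficiently large $M$ and $g\le g_0(M)$ there is a counterterm, with the properties stated in the
Theorem, such that $X_2(\eta)\le B\theta(\eta)$ for $\eta_*\le\eta\le1$ and $X_4(\eta_*)\le1$.}

\medskip
We use the Combes--Thomas bound \cite{combes},
\beq
|(G_\eta)_{rr'}|\le C\eta^{-1}e^{-\eta|r-r'|/C}\ ,
\label{ct}
\eeq
which is uniform in $V$ and in bounded counterterms. It shows that all norms and Taylor
coefficients below are finite and continuous in $\eta$ and $H_c$, and it justifies differentiation
under the average. The first two estimates are proved in Appendix \ref{app:1}. Their constants do
not depend on $p\ge2$.

\medskip\noindent{\bf Lemma 1.} {\it Let $J>1$. If $X_{4mp}(\eta)\le1$, then $X_p(\eta')\le C_J$ for
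$\eta/J\le\eta'\le\eta$.}

\medskip\noindent{\bf Lemma 2.}
$\eta^{1-D/2}\|G_\eta-\av{G_\eta}\|_{\eta,p}\lesssim\sqrt p\,\theta(\eta)\,[1+X_{2p}(\eta)]^2$.

\medskip
The third estimate is proved in Appendix \ref{app:2}. We define a projection $\Pi$ and norms on its range by
\[
\Pi\Phi=\sum_{a,\alpha\in{\cal R}}\frac{\partial^\alpha\Phi(K_a)}{\alpha!}\,p_{a\alpha}\ ,\qquad
\Big|\sum Q_{a\alpha}p_{a\alpha}\Big|_s=\sum|Q_{a\alpha}|s^{[\alpha]}\ .
\]
Let $\gamma$ be the smallest value of $[\alpha]$ that exceeds $D-1$. Then $0\le\gamma\le1$.

\medskip\noindent{\bf Lemma 3.} {\it Let $0<\eta\le s\le1$ and $\Phi=(h-is)F(h\pm is)$ with $\|F\|_s\le s^{D/2-2}$. Then}
\[
|\Pi\Phi|_s\lesssim1\ ,\qquad
\|G^0_\eta(\Phi-\Pi\Phi)G^0_\eta\|_\eta\lesssim(\eta/s)^\gamma\eta^{D/2-2}\ .
\]
{\it Moreover, $\|G^0_\eta QG^0_\eta\|_\eta\lesssim\eta^{D/2-2}|Q|_\eta$ for every $Q$ in the range of $\Pi$.}

\medskip\noindent{\it Proof of the Proposition.}
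We consider counterterms with $|H_c|_1\le\sqrt g$. The constants are chosen in the order $J$, $B\ge1$,
$M$, $g_0$.

{\it Step 1: flow equation.} Let $P=V+H_c$. Then $\Delta_\eta=-G^0_\eta PG_\eta=-G_\eta PG^0_\eta$, and therefore
\[
\av{\Delta_\eta}=G^0_\eta T_\eta G^0_\eta\ ,\qquad T_\eta=-H_c+\av{PG_\eta P}\ .
\]
The identities $\partial_sG_s=iG_s^2$ and $\im G_\eta=\eta G_\eta G_\eta^\dagger$ yield
\begin{align}
T_\eta&=-H_c+\Phi^{\rm top}+\int_\eta^1\Phi_s\,ds\ ,\qquad
\Phi_s=-i(h-is)\av{\Delta_s^2}(h-is)\ ,\label{flow}\\
\im T_\eta&=\eta\,(h-i\eta)\av{\Delta_\eta\Delta_\eta^\dagger}(h+i\eta)\ ,\label{ward}
\end{align}
where $\Phi^{\rm top}=\av{PG_1P}$. By (\ref{ct}) we have $\Phi^{\rm top}=(h-i)F(h-i)$ with $\|F\|_1\lesssim g$.

The other terms are quadratic in $\Delta$. Put
$a(r)=\av{|(\Delta_s)_{r0}|^2+|(\Delta_s)_{0r}|^2}^{1/2}$. The kernels of $\av{\Delta_s^2}$ and
$\av{\Delta_s\Delta_s^\dagger}$ are bounded by the convolution $a*a$. We use
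$w_s(r+r')\lesssim w_s(r)+w_s(r')$, Young's inequality and $\sum_ra(r)\lesssim s^{-D/2}\|w_sa\|_{\ell^2}$ to obtain
\beq
\|\av{\Delta_s^2}\|_s+\|\av{\Delta_s\Delta_s^\dagger}\|_s\lesssim X_2(s)^2s^{D/2-2}\ .
\label{quad}
\eeq
Lemma 3 now gives $|\Pi\re\Phi_s|_s\le C_1X_2(s)^2$ and $|\Pi\im T_\eta|_\eta\lesssim\eta X_2(\eta)^2$.

{\it Step 2: counterterm.} This step is empty for $D<1$. Otherwise let $Q_s$ be the radial
projection of $\Pi\re\Phi_s$ onto the ball $|Q|_s\le C_1B^2\theta(s)^2$. For $s\le\eta$ we have
$|Q_s|_\eta\le(\eta/s)^{D-1}|Q_s|_s$, and thus
\beq
\int_{\eta_*}^\eta|Q_s|_\eta\,ds\le C_1B^2\eta\,\theta(\eta)^2\log(\eta/\eta_*)\ .
\label{tune}
\eeq
The map
\beq
H_c\mapsto\Pi\re\Phi^{\rm top}+\int_{\eta_*}^1Q_s\,ds
\label{map}
\eeq
is continuous, and by (\ref{tune}) its values have norm $|\cdot|_1=O(g\log(1/g))$. For small $g$ it maps
the ball $|H_c|_1\le\sqrt g$ into itself. We take for $H_c$ a fixed point, which exists by
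Brouwer's theorem.

{\it Step 3: average.} Suppose that $X_2(s)\le B\theta(s)$ on $[\eta,1]$, with $\eta\ge\eta_*$. Then
$Q_s=\Pi\re\Phi_s$ on this interval, and (\ref{flow}) gives
\beq
\Pi\re T_\eta=-\int_{\eta_*}^\eta Q_s\,ds\ .
\label{ret}
\eeq
We split $T_\eta=(1-\Pi)T_\eta+i\Pi\im T_\eta+\Pi\re T_\eta$. The first part is estimated with
(\ref{flow}), (\ref{quad}) and Lemma 3, the second with Step 1, and the third with (\ref{tune}). The result is
\[
\eta^{1-D/2}\|\av{\Delta_\eta}\|_\eta\lesssim g\eta^{\gamma-1}
+\frac{B^2}{\eta}\int_\eta^1\theta(s)^2\Big(\frac\eta s\Big)^\gamma ds
+B^2\theta(\eta)^2\Big[1+\log\frac{\eta}{\eta_*}\Big]\ .
\]
Since $\gamma>D-1$, the first two terms are $\lesssim B^2\theta(\eta)^2$. Since $D<2$, we also have
$\theta(\eta)[1+\log(\eta/\eta_*)]\lesssim\theta_*$. For $M$ large, depending on $B$, we conclude that
\beq
\eta^{1-D/2}\|\av{\Delta_\eta}\|_\eta\le\theta(\eta)\ .
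\label{mean}
\eeq

{\it Step 4: induction over scales.} Let $J^{2-D}=8m$, $\eta_j=J^j\eta_*$ and $p_j=4(8m)^j$. (In this
step $\eta_{j=0}$ stands for $\eta_*$.) Then $\sqrt{p_j}\,\theta(\eta_j)=2\theta_*$. For $\eta_j\le1$ we put
$I_j=[\eta_j,\min(\eta_{j+1},1)]$. We show, descending in $j$, that $X_2\le B\theta$ on $I_j$ and that
$X_{p_j}(\eta_j)\le1$.

On $I_j$ we have $X_{2p_j}\le C_J$. For the highest interval, which lies in $[1/J,1]$, this follows
from (\ref{ct}). For the others it follows from Lemma 1 and the induction hypothesis, because
$p_{j+1}=4m\cdot2p_j$. Lemma 2 then gives
\beq
\eta^{1-D/2}\|G_\eta-\av{G_\eta}\|_{\eta,p}\le C_2\sqrt p\,\theta(\eta)\qquad(\eta\in I_j,\ \ 2\le p\le p_j)\ ,
\label{fluct}
\eeq
where $C_2$ depends only on $H_0$. By (\ref{ct}) we also have $X_2(1)\lesssim\sqrt g=\theta(1)$. We fix
$B\ge2C_2+2$ such that $X_2(1)<B\theta(1)$.

If $X_2\le B\theta$ holds on $[\eta,1]$ for some $\eta\in I_j$, then (\ref{mean}) and (\ref{fluct}) give
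$X_2(\eta)\le(\sqrt2C_2+1)\theta(\eta)<B\theta(\eta)$. By continuity the bound extends to all of $I_j$. The same
two estimates give $X_{p_j}(\eta_j)\le(2C_2+1)\theta_*$, which is at most $1$ for large $M$. This closes
the induction.

{\it Step 5: symmetries and leading term.} Let ${\cal C}$ be a linear space of counterterms such that
$H_c\in{\cal C}$ implies $\Pi\re T_\eta\in{\cal C}$ for all $\eta$. By (\ref{flow}) the map (\ref{map}) preserves
${\cal C}$, so the fixed point can be taken in ${\cal C}$. If $H_0$ and $H_c$ are chiral, then
$\sigma_3G_\eta(V)\sigma_3=-G_\eta(-V)^\dagger$, and hence $\sigma_3T_\eta\sigma_3=-T_\eta^\dagger$. Thus $\re T_\eta$ is chiral, and we
can take for ${\cal C}$ the chiral counterterms.

Finally, let $D>1$. Eq.~(\ref{ret}) gives
$|\re T_\eta(K_a)|\lesssim\int_0^\eta\theta(s)^2ds\lesssim g\eta^{D-1}$. At fixed $\eta$ the resolvent identity and
(\ref{ct}) give $\av{PG_\eta P}(K_a)=g\int_kG^0_\eta+O(g^{3/2})$. Therefore
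\[
\limsup_{g\to0}\Big|\frac{H_c(K_a)}{g}-\int_k\frac{h}{\lambda^2+\eta^2}\Big|\lesssim\eta^{D-1}\ .
\]
We let $\eta\to0$ and use that $1/\lambda$ is integrable for $D>1$. \qed

\subsection{Removing the broadening}

For $\epsilon\ge\eta_*$ the bounds (\ref{main}) follow at once. By the Proposition,
$(\sum_r\av{|G_{0r}(i\epsilon)|^2})^{1/2}$ differs from its clean value, which is $\asymp\epsilon^{D/2-1}$, by at most
$B\theta_*\epsilon^{D/2-1}$. For large $M$ this gives $\rho(0,\epsilon)\asymp\epsilon^{D-1}$. By the resolvent identity,
a shift by $\mu$ changes the norm of a row of $G$ at most by the factor $1+|\mu|/\epsilon\le1+2A$.

From now on $\epsilon\le\eta\equiv\eta_*$, so that $|\mu|\le2A\eta$. We single out the mode of the potential with the
profile $b(r)=1/w_\eta(r)$. Decompositions of this kind are used for Wegner estimates with Gaussian
potentials \cite{fischer}. The amplitude of the mode is $t=\sum_rb(r)V_r/\sum_rb(r)^2$. It is Gaussian,
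independent of $V-tb$, and has the variance
\[
\tau^2=g\Big/\sum_rb(r)^2\asymp g\eta^D=\theta_*^2\eta^2\ .
\]
Thus $\tau$ is comparable to $\eta$ at fixed $M$, which is the reason why the method yields the
correct power of $g$.

Let $t'$ be an independent copy of $t$, and put $V'=V+(t'-t)b$. Then $V'$ has the same distribution as $V$, it
determines $t'$, and it is independent of $t$. With $H'=H_0+H_c+V'$ we have $H=H'+\xi b$, where
$\xi=t-t'$. For given $V'$ the variable $\xi$ has a Gaussian density $\varpi(\xi)$ with mean $-t'$ and
variance $\tau^2$. We define
\[
G'=(H'-i\eta)^{-1}\ ,\qquad R_\xi=(H'+\xi b-\mu-i\epsilon)^{-1}\ ,\qquad W_\xi=b^{1/2}R_\xi b^{1/2}\ ,
\]
and for real $\xi$ and $u\in\ell^2$
\[
\nu_u(\xi)=\im(u,W_\xi u)=\epsilon\|R_\xi b^{1/2}u\|^2=\epsilon\|R_\xi^\dagger b^{1/2}u\|^2\ .
\]
Part (i) of the next lemma is the standard spectral averaging bound \cite{ch}. Part (ii) is a
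converse for approximate eigenfunctions.

\medskip\noindent{\bf Lemma 4.} {\it (i) $\int\nu_u\,d\xi\le\pi\|u\|^2$.
(ii) If $(H'-\mu-i\epsilon)\phi=b^{1/2}y$ with $\phi,y\in\ell^2$, then $v=b^{1/2}\phi$ satisfies, for all $L>0$,}
\[
\int_{-L}^L\nu_v\,d\xi\ge\pi\|v\|^2-\frac{4\epsilon\|\phi\|^2}{L}-\frac{2\pi\|y\|^2}{L^2}\ .
\]

\noindent{\it Proof.} $W_\xi$ is analytic for $\im\xi\le0$. There it obeys
$\im W_\xi\ge|\im\xi|\,W_\xi^\dagger W_\xi$, and hence $\|W_\xi\|\le1/|\im\xi|$. By the Herglotz representation,
$\zeta\mapsto(u,W_{-\zeta}u)$ is the Stieltjes transform of the measure with density $\nu_u(-\xi)/\pi$. Its total mass is
the limit of $\xi(u,W_\xi u)$ for $\xi\to-i\infty$, and is at most $\|u\|^2$. This proves (i).

In (ii) we have $\phi=R_\xi b^{1/2}(y+\xi v)$. Therefore $\xi W_\xi v=v-W_\xi y\to v$ for $\xi\to-i\infty$, which gives
$\int\nu_v\,d\xi=\pi\|v\|^2$. For real $\xi$ the same identity gives
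$\xi^2\nu_v=\epsilon\|\phi-R_\xi b^{1/2}y\|^2\le2\epsilon\|\phi\|^2+2\nu_y$. We divide by $\xi^2$, integrate over $|\xi|>L$
and apply (i) to $y$. \qed

\medskip\noindent{\it Upper bound.} Here the constants may depend on $M$ and $A$. Let $e$ be one of the two
basis vectors at the origin. The resolvent identity gives
\[
R_\xi^\dagger e=G'^\dagger e+R_\xi^\dagger b^{1/2}(u_1-\xi u_2)\ ,\qquad
u_1=(\mu+i\eta-i\epsilon)b^{-1/2}G'^\dagger e\ ,\quad u_2=b^{1/2}G'^\dagger e\ .
\]
The vectors $u_1,u_2$ depend only on $V'$. With $N=N_0(G')$ they satisfy $\|u_1\|\lesssim\eta N$ and
$\|u_2\|\le N$, and
\[
\epsilon\|R_\xi^\dagger e\|^2\le3\eta N^2+3\nu_{u_1}(\xi)+3\xi^2\nu_{u_2}(\xi)\ .
\]
We average first over $\xi$, using Lemma 4(i) together with $\varpi\lesssim1/\tau$ and
$\xi^2\varpi(\xi)\lesssim(\tau^2+t'^2)/\tau$. The Cauchy--Schwarz inequality and $X_4(\eta)\le1$ then give
\[
\rho\lesssim\eta\av{N^2}+\tau^{-1}\av{(\eta^2+\tau^2+t'^2)N^2}\lesssim\eta\av{N^4}^{1/2}\lesssim\eta^{D-1}\ .
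\]

\noindent{\it Lower bound.} We choose $u=G^{0\dagger}_\eta e$, $\phi=G'u$ and $\phi^0=G^0_\eta u$. Then
$\|\phi^0\|^2=\int_k(\lambda^2+\eta^2)^{-2}\asymp\eta^{D-4}$. For any operator $O$ we have
\[
\|b^{-1/2}Ou\|\le\sum_rw_\eta(r)^{1/2}|u_r|\,N_r(O)\ ,\qquad
\sum_rw_\eta(r)^{1/2}|u_r|\lesssim\eta^{-D/2}\|G^0_\eta\|_\eta\lesssim\eta^{-1}\ .
\]
With $O=G^0_\eta$ and $O=G'-G^0_\eta$ this yields
\[
\|b^{-1/2}\phi^0\|\lesssim\eta^{D/2-2}\ ,\qquad
\av{\|b^{-1/2}(\phi-\phi^0)\|^2}^{1/2}\lesssim B\theta_*\eta^{D/2-2}\ ,
\]
with constants independent of $M$. We now fix $M$ large enough. By Chebyshev's inequality, the
bounds
\[
\|\phi\|\asymp\|b^{-1/2}\phi\|\asymp\eta^{D/2-2}\ ,\qquad |t'|\le2\tau
\]
then hold simultaneously on a set of potentials $V'$ with probability at least $1/2$. In the
rest of the argument the constants may depend on $M$ and $A$.

On this set $\|v\|\ge\|\phi\|^2/\|b^{-1/2}\phi\|\gtrsim\eta^{D/2-2}$. The vector
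$y=b^{-1/2}[u+(i\eta-\mu-i\epsilon)\phi]$ satisfies the equation of Lemma 4(ii), and
$\|y\|\lesssim\eta^{D/2-1}$. Taking for $L$ a large constant multiple of $\eta$, we get
$\int_{-L}^L\nu_v\,d\xi\ge\|v\|^2$. On $[-L,L]$ we have $\varpi\gtrsim1/\eta$. Since
${\rm Tr}\im W_\xi\ge\nu_v(\xi)/\|v\|^2$, translation invariance of the average gives
\[
\pi\rho\sum_rb(r)=\av{{\rm Tr}\im W_\xi}\gtrsim1/\eta\ .
\]
With $\sum_rb(r)\asymp\eta^{-D}$ we arrive at $\rho\gtrsim\eta^{D-1}$. Because $\eta\asymp\eta_0+\epsilon$ at fixed $M$,
the Theorem is proved. \qed

\medskip
{\it Remark:} Lemma 4 does not use (\ref{node}). Take $H_c=0$, $\eta=1$ and $\phi=e$. Then $y$ has finite support and is
bounded on the event $|V'_0|\le2\sqrt g$, and the argument above gives $\rho\ge e^{-C/g}$ for $g\le1$, $\epsilon\le1$ and
bounded $\mu$. This is Wegner's lower bound \cite{wegner} in the present setting, and it includes the
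linear spectrum. The value $g=1/2$, above which the symmetric saddle point was found to be unstable in
Ref.~\cite{ziegler}, is therefore not a threshold for symmetry breaking in the lattice model.

\subsection{Examples: nonlinear spectra}

For the Hamiltonians of Sect.~\ref{sect:special} the Theorem gives the following orders of magnitude
in the window $|\mu|,\epsilon\lesssim\eta_0$:
\[
\begin{array}{l|c|c|c|l}
\mbox{node} & D & \eta_0 & \rho & \mbox{counterterm}\\ \hline
\mbox{(a) semi-Dirac} & 3/2 & g^2 & g & t=2+g/2+o(g)\\
\mbox{(b) quadratic} & 1 & g & 1 & \mbox{none}\\
\mbox{(c) order }n\ge3 & 2/n & g^{n/(2n-2)} & g^{-(n-2)/(2n-2)} & \mbox{none}\\
\mbox{(d) triple-Weyl} & 5/3 & g^3 & g^2 & O(g\log(1/g))
\end{array}
\]
It remains to justify the last column for (a) and (b), which we do with Step 5.

In (a) we have ${\cal R}=\{(0,0),(1,0)\}$, and we choose $p_{a0}=1$. Let $H_c$ be a real multiple of
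$\sigma_1$, which is a change of the hopping amplitude $t$. The reflection $k_1\to-k_1$ leaves the ensemble
invariant, so $\partial_1T_\eta(K)=0$. The Hamiltonian is real and $K\equiv-K$, so $T_\eta(K)$ is a symmetric
matrix. Since $\re T_\eta(K)$ is also chiral, it is a multiple of $\sigma_1$. Thus a single parameter
has to be tuned. Its leading term is $g\int_k1/f^*=g/2$, as two successive contour integrations over
$k\cdot b_\pm$ show.

In (b) we have ${\cal R}=\{0\}$. Let $H_c=0$. The rotation $k\to(k_2,-k_1)$ reverses the sign of $f$ and
fixes both nodes. Combined with $\sigma_3$ it is a symmetry of the ensemble, so $T_\eta(K_a)$ commutes
with $\sigma_3$. But $\re T_\eta(K_a)$ also anticommutes with $\sigma_3$, and hence it vanishes. We can
therefore take ${\cal C}=\{0\}$.

\section{Summary and Conclusions}

We have determined the order parameter of the non-Abelian chiral symmetry, up to a bounded factor, for
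two-band Hamiltonians with nodes of the form (\ref{node}). The bounds (\ref{main}) cover the whole
crossover from the clean behavior $\epsilon^{D-1}$ to the spontaneous value $g^{(D-1)/(2-D)}$, and they
confirm the SCBA exponent without a large number of orbitals or a resummation of diagrams. On
the honeycomb lattice with merging nodes, where the clean density of states vanishes, disorder creates an order
parameter of exact order $g$.

According to (\ref{rho}), the two-particle Green's function at zero momentum diverges like $1/\epsilon$,
with a coefficient of order $\eta_0^{D-1}$. This fixes the weight of the massless mode anticipated in
Ref.~\cite{ziegler}. It does not imply diffusion, since localized states produce the same
divergence \cite{mckane}. We have not determined the numerical prefactor of $\rho$. The marginal case
$D=2$ of linear nodes is not covered by the Theorem: there the coupling does not decrease fast
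enough towards high energies for Step 4, and the SCBA is not expected to be accurate
\cite{ntw,aleiner}.

\appendix

\section{Moments of the Green's function}
\label{app:1}

In this Appendix $G=G_\eta$, $w=w_\eta$, $N_r=N_r(G)$, and distances are measured with $|\cdot|_\eta$.

\medskip\noindent{\it Proof of Lemma 1.} We use a weight that is adapted to the realization of
the disorder. Let $\omega(r)=(Z+|r|)^m$, with $Z\ge1$ to be chosen, and
$\delta(r,r')=|\omega(r)/\omega(r')-1|$. With $x=|r-r'|/(Z+|r'|)$ we have
$\delta\le(1+x)^m-1\lesssim x+x^m$, and therefore
\[
\frac{\delta(r,r')}{w(r-r')}\lesssim\frac{(1+|r-r'|)^{1-m}}{Z+|r'|}+\frac1{(Z+|r'|)^m}\ .
\]
The operator $E=\omega G\omega^{-1}-G$ has matrix elements of size $|G_{rr'}|\delta(r,r')$. The
Cauchy--Schwarz inequality, applied first in $r$ and then in $r'$, gives
\[
\|E\|^2\le\sup_r\sum_{r'}N_{r'}^2\,\frac{\delta(r,r')^2}{w(r-r')^2}\ .
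\]

We divide the lattice into the boxes $l_i\le\eta^{1/n_i}r_i<l_i+1$ with $l\in\mathbb Z^d$. Each contains
$\lesssim\eta^{-D}$ sites. Let $S_l$ be the sum of $\eta^2N_r^2$ over the box $l$. The hypothesis means
$\av{N_r^{4mp}}^{1/4mp}\lesssim\eta^{D/2-1}$, so that $\av{S_l^{2mp}}^{1/2mp}\lesssim1$. Put
$\Xi=\sup_lS_l/(1+\|l\|_1)$. Bounding the supremum by a sum and using $2mp\ge d+1$, we get
$\av{\Xi^{2mp}}^{1/2mp}\lesssim1$, uniformly in $p$. Since $2m-2>d$,
\[
\eta^2\|E\|^2\lesssim\Xi\sup_{l'}\sum_l(1+\|l\|_1)
\left[\frac{(1+\|l-l'\|_1)^{2-2m}}{(Z+\|l\|_1)^2}+\frac1{(Z+\|l\|_1)^{2m}}\right]\lesssim\frac\Xi Z\ .
\]
We choose $Z=1+CJ^2\Xi$ with $C$ so large that $\eta\|E\|\le1/(2J)$. As $\|G\|\le1/\eta$, it follows that
$(\eta-\eta')\|\omega G\omega^{-1}\|\le1-1/(2J)$.

The series $G_{\eta'}=\sum_{j\ge0}[-i(\eta-\eta')G]^jG$ therefore converges also with the weight $\omega$.
For a basis vector $e$ at the origin it gives $\|\omega G_{\eta'}e\|\le2J\|\omega Ge\|$. The same argument applies
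to $G^\dagger$. Because $w_{\eta'}\le w\le\omega\le Z^mw$, we obtain by H\"older's inequality
\[
\|G_{\eta'}\|_{\eta',p}\le2J\av{Z^{2mp}}^{1/2p}\av{N_0^{2p}}^{1/2p}\le C_J\eta^{D/2-1}\ .
\]
Adding the norm of $G^0_{\eta'}$ completes the proof. \qed

\medskip\noindent{\it Proof of Lemma 2.} For a smooth function $Y$ of the $V_z$ with values in a
Hilbert space and for $p\ge2$, Pisier's inequality \cite{pisier} and the moment bound for Gaussian
vectors give
\[
\av{\|Y-\av{Y}\|^p}^{1/p}\le\frac\pi2\sqrt{pg}\;
\Big\langle\Big(\sum_z\|\partial Y/\partial V_z\|^2\Big)^{p/2}\Big\rangle^{1/p}\ .
\]
The inequality extends from finitely to infinitely many variables by conditioning and martingale
convergence. We apply it to the weighted row and column of $G$ at the origin, for which $\|Y\|=N_0$.
From $\partial G_{rr'}/\partial V_z=-G_{rz}G_{zr'}$ and the submultiplicativity of $w$ we get
\[
\sum_z\|\partial Y/\partial V_z\|^2\le\sum_za_{0z}N_z^2\ ,\qquad
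a_{rz}=w(r-z)^2\left(|G_{rz}|^2+|G_{zr}|^2\right)\ .
\]
Since $\sum_za_{0z}=N_0^2$, Jensen's inequality gives
\[
\Big(\sum_za_{0z}N_z^2\Big)^{p/2}\le N_0^{p-2}\sum_za_{0z}N_z^p
\le\sum_za_{0z}\left(N_0^{2p-2}+N_z^{2p-2}\right)\ .
\]
By translation invariance and $a_{rz}=a_{zr}$, both terms on the right have the average
$\av{N_0^{2p}}$. Hence $\|G-\av{G}\|_{\eta,p}\lesssim\sqrt{pg}\,\|G\|_{\eta,2p}^2$. Now we insert
$\|G\|_{\eta,2p}\lesssim\eta^{D/2-1}(1+X_{2p})$. \qed

\section{Subtraction at the nodes}
\label{app:2}

\noindent{\it Proof of Lemma 3.} By (\ref{der}) and (\ref{pder}),
\beq
\eta^{[\beta]}|\partial^\beta(G^0_\eta p_{a\alpha}G^0_\eta)|\lesssim(\lambda+\eta)^{[\alpha]-2}\ .
\label{gpg}
\eeq
As $[\alpha]<1$, the last statement of the lemma follows from (\ref{int}) and (\ref{planch}).

Let $\Omega$ be the union of the boxes $|q_i|\le\kappa s^{1/n_i}$ around the nodes, where $\kappa$ is a small
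constant. Then $\lambda\lesssim s$ in $\Omega$ and $\lambda\gtrsim s$ outside. For $|\beta|\le m-d$ the Cauchy--Schwarz
inequality in real space gives
$|\partial^\beta F|\lesssim s^{-[\beta]-D/2}\|F\|_s\le s^{-2-[\beta]}$. Together with (\ref{der}) this implies
$|\partial^\beta\Phi|\lesssim s^{-[\beta]}$ in $\Omega$, and in particular $|\Pi\Phi|_s\lesssim1$. For $\Psi=\Phi-\Pi\Phi$ we
obtain from (\ref{pder}) and (\ref{planch})
\beq
\sup_\Omega|\partial^\beta\Psi|\lesssim s^{-[\beta]}\quad(|\beta|\le3n)\ ,\qquad
\|\partial^\beta\Psi\|_{L^2(\Omega)}\lesssim s^{D/2-[\beta]}\quad(|\beta|\le m)\ .
\label{psi}
\eeq
We now estimate $G^0_\eta\Psi G^0_\eta$ in the norm (\ref{planch}), separately outside and inside $\Omega$.

Outside $\Omega$ we have $\lambda+\eta\asymp\lambda+s$. There the derivatives of $G^0_\eta(h\pm is)$ are
$\lesssim s^{-[\beta]}$, so the contribution of $\Phi$ is $\lesssim\|F\|_s\le s^{D/2-2}$. By (\ref{gpg}) and
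(\ref{int}), the contribution of $\Pi\Phi$ obeys the same bound. This is sufficient, because
$\gamma\le1<2-D/2$.

Inside $\Omega$ we use the variables $x_i=q_i/s^{1/n_i}$ and put $\chi=(\lambda+\eta)/s\lesssim1$. Then
$|x_i|\lesssim\chi^{1/n_i}$ by (\ref{node}). For $|\beta|\le2n$ we expand $\partial_x^\beta\Psi$ at the node to order
$n-1$. By (\ref{psi}) the coefficients are bounded, and the remainder is $\lesssim\chi$. A monomial $x^\alpha$
occurs only if $\alpha+\beta\notin{\cal R}$. In that case $[\alpha]\ge\gamma-[\beta]$ and
$|x^\alpha|\lesssim\chi^{\gamma-[\beta]}$. Consequently,
\beq
|\partial^\beta\Psi|\lesssim(\lambda+\eta)^{\gamma-[\beta]}s^{-\gamma}\qquad(|\beta|\le2n)\ .
\label{taylor}
\eeq
By Leibniz's rule and (\ref{der}), every term of (\ref{planch}) is bounded by a sum of $L^2(\Omega)$ norms
of functions
\[
(\lambda+\eta)^{-2}\eta^{[\beta]}|\partial^\beta\Psi|\ ,\qquad|\beta|\le m\ .
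\]
For $|\beta|\le2n$, Eqs.~(\ref{taylor}) and (\ref{int}) bound this norm by a constant times
$s^{-\gamma}\eta^{D/2+\gamma-2}$. For $|\beta|>2n$, Eq.~(\ref{psi}) bounds it by a constant times
$\eta^{D/2-2}(\eta/s)^{[\beta]-D/2}$, and here $[\beta]-D/2>1\ge\gamma$. Both bounds are
$\lesssim(\eta/s)^\gamma\eta^{D/2-2}$. \qed

\end{document}
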